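\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Time-invariant gradient methods]{Acceleration and optimal rates for time-invariant gradient methods with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{90C25, 65K05, 39A30, 45D05, 34A08}
\keywords{Convex optimization, acceleration, time-invariant method, Volterra equation, positive real function, fractional gradient flow.}

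\begin{abstract}
We determine the convergence rates that linear time-invariant gradient methods, with memory of any length, can attain on smooth convex functions. When the error is normalized by the squared radius of the initial sublevel set, a regular rate $(r_k)$ is attainable if and only if $\sum_k k^{-2}r_k^{-1/2}<\infty$, and the best constant is comparable to the square of this sum. Thus $k^{-2}\log^{q}k$ is attainable exactly when $q>2$. The upper bound is achieved, also for composite problems, by Nesterov's method with fixed heavy-tailed momentum weights. The lower bound holds already for scalar quadratics. When the error is normalized by the squared initial distance to the minimizer, no such method improves on the order $1/k$. As an application we show that the Caputo gradient flow of order $\alpha\in(1,2)$ minimizes convex functions with bounded sublevel sets at the rate $t^{-\alpha}$.
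\end{abstract}
\maketitle

\section{Introduction}
We study the minimization of a convex function $f$ with $L$-Lipschitz gradient on a real Hilbert space $H$ by recursions of Volterra type,
\begin{equation}\label{eq:problem}
\begin{aligned}
y_k&=x_0-\frac1L\sum_{j=0}^{k-1}a_{k-j}\nabla f(y_j),\\
x_k&=x_0-\frac1L\sum_{j=0}^{k-1}b_{k-j}\nabla f(y_j),\qquad k\ge0.
\end{aligned}
\end{equation}
The gradient is evaluated at $y_k$ and the output is $x_k$. The kernels $(a_j)_{j\ge1}$ and $(b_j)_{j\ge1}$ are arbitrary real sequences, fixed once and for all. Since the weight of a gradient depends only on its age, we call \eqref{eq:problem} a \emph{time-invariant method}. Examples are gradient descent, the heavy ball method \cite{Polyak}, and every finite-dimensional linear scheme in the sense of \cite{LRP} which starts at rest and uses one gradient per step. Nesterov's method \cite{Nesterov}, which attains the optimal order $k^{-2}$ \cite{NY}, is not an example, as its momentum coefficient changes with $k$.

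Our aim is to decide whether this dependence on time is needed for acceleration, and how much is lost without it. Let $x^*$ be a minimizer and let $R$ be the radius about $x^*$ of the set $\{f\le f(x_0)\}$. Theorem \ref{thm:main} states that, for regular sequences $(r_k)$, the bound $f(x_k)-f(x^*)=O(LR^2r_k)$ can be guaranteed by a time-invariant method if and only if
\begin{equation}\label{eq:S}
S(r):=\sum_{k=1}^\infty\frac1{k^2\sqrt{r_k}}<\infty .
\end{equation}
Hence acceleration is possible, at the price of slightly more than a factor $\log^2k$. The use of $R$ is essential. By Theorem \ref{thm:dist}, in terms of $\|x_0-x^*\|$ no time-invariant method has a better order than gradient descent.

The earlier work on this question is of three kinds. For methods with finite memory the answer is negative. Arjevani and Shamir \cite{AS} proved that stationary methods storing a fixed number of points need of order $L/\ep$ steps to reach accuracy $\ep$ on smooth convex functions. Their model allows several gradients per step, and their hard instances are quadratic. A similar obstruction under power-law spectral conditions is found in \cite{YV}. Other restrictions which slow down methods that must perform well at every step have been identified recently in \cite{TFZH,YL} for step size schedules and in \cite{VG} for the gradient norm.

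For infinite memory, the work closest to ours is that of Yarotsky \cite{Yar}. He showed that on quadratic problems stationary methods whose symbol has a corner multiply the exponent of gradient descent by any factor less than two. That analysis is spectral, and it reaches neither non-quadratic functions nor the factor two itself. We know of no earlier accelerated rate for a method \eqref{eq:problem} on general smooth convex functions, and of no earlier lower bound that separates \eqref{eq:problem}, with arbitrary kernels, from Nesterov's method. The scheme we use is a multi-step inertial method as in \cite{Polyak,LFP}, but with infinitely many weights, whose sum is exactly one.

Lastly, there is a literature on gradient flows with a Caputo derivative of order $\alpha$. For convex functions and $\alpha\le1$ the rate $t^{-\alpha}$ was obtained in \cite{LWY}, see also \cite{HR}. The range $1<\alpha<2$, where this rate would be an acceleration, has been explored through examples, as in \cite{FTLS}. For quadratic $f$ it is covered by the smoothing estimates for parabolic Volterra equations, see \cite{pruss,BGK}. Theorem \ref{thm:caputo} proves the rate $t^{-\alpha}$ in this range for convex functions with a bounded sublevel set, and Remark \ref{rem:caputo} shows that it fails without boundedness.

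Section \ref{sec:prelim} contains the background, the assumptions and the definition of the scheme. Section \ref{sec:mr} starts with the two estimates on which the rest depends. Proposition \ref{prop:decay} is an upper bound, proved by localizing the energy inequality in time and using the boundedness of the iterates to control low frequencies. Proposition \ref{prop:sum} is the matching lower bound. Together they give Theorem \ref{thm:main}. We then treat a version with logarithmic memory (Corollary \ref{cor:finite}), the initial distance, and, in Subsection \ref{ss:frac}, fractional flows.

Auxiliary results are proved in the Appendix. The main one is Lemma \ref{lem:pr}, which turns the variation of a positive real function on the real axis into information near the imaginary axis. The scalar problems are studied uniformly in the eigenvalue through derivatives of their transforms along vertical lines. This is a technique from the theory of Volterra equations \cite{pruss,BGK}, where it yields decay estimates; here it is used to rule them out. The observation in Lemma \ref{lem:Phi} that stability forces the symbol to omit a slit is the gain margin argument of Tannenbaum \cite{Tan}. It has been applied to optimization in \cite{WCJG} and also underlies \cite{Yar}.

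\section{Preliminaries}\label{sec:prelim}
The inner product and norm of $H$ are written $(\cdot\,,\cdot)$ and $\|\cdot\|$. The letters $C$ and $c$ denote positive absolute constants which may change from line to line. A subscript $\alpha$ indicates dependence on $\alpha$.

\subsection{Background from convex and complex analysis}
Let $f:H\to\R$ be convex with $L$-Lipschitz gradient, let $g:H\to(-\infty,\infty]$ be proper, convex and lower semicontinuous, and put $F=f+g$. For $\eta>0$ with $\eta L\le1$ let $Ty$ be the minimizer of
$$
Q_y(x)=f(y)+(\nabla f(y),x-y)+\frac1{2\eta}\|x-y\|^2+g(x).
$$
If $g=0$, then $Ty=y-\eta\nabla f(y)$. The following inequality is \cite[Lemma 2.3]{BT}.
\begin{proposition}\label{prop:bt}
If $y\in H$ and $F(x)<\infty$, then
$$
2\eta\bigl(F(Ty)-F(x)\bigr)\le\|y-x\|^2-\|Ty-x\|^2 .
$$
\end{proposition}
Indeed, $F(Ty)\le Q_y(Ty)\le Q_y(x)-\|Ty-x\|^2/(2\eta)$ by smoothness and strong convexity, while $Q_y(x)\le F(x)+\|y-x\|^2/(2\eta)$ by convexity.

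A holomorphic function $\Phi$ on $\{\Re\lambda>0\}$ is \emph{positive real} if $\Re\Phi>0$ and $\Phi$ is real on $(0,\infty)$. For such functions the measure in the Herglotz--Nevanlinna representation \cite[Chapter II]{Don} is symmetric, and the representation takes the following form.
\begin{proposition}\label{prop:herglotz}
If $\Phi$ is positive real, then there are $\kappa\ge0$ and a positive measure $\nu$ on $[0,\infty)$ with $\int(1+t^2)^{-1}\,\dd\nu(t)<\infty$ such that
$$
\Phi(\lambda)=\kappa\lambda+\int_{[0,\infty)}\frac{\lambda}{\lambda^2+t^2}\,\dd\nu(t).
$$
In particular, on $(0,\infty)$ the function $\Phi(s)/s$ is nonincreasing and $s\Phi(s)$ is nondecreasing.
\end{proposition}

\subsection{Assumptions}
The upper bounds are proved for composite problems.
\begin{ass}\label{ass:F}
The function $F=f+g$ and the step size $\eta$ are as above, $F(x_0)<\infty$, $F$ has a minimizer $x^*$, and
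$$
R:=\sup\{\|x-x^*\|:F(x)\le F(x_0)\}<\infty .
$$
\end{ass}
This holds when $F$ is coercive, and in particular when $g$ is the indicator function of a nonempty bounded closed convex set containing $x_0$.
\begin{ass}\label{ass:p}
The weights satisfy $p_1\ge p_2\ge\dots\ge0$ and $\sum_{j\ge1}p_j=1$.
\end{ass}
We write
$$
P_j=\sum_{i\ge j}p_i,\qquad m_n=\sum_{j=1}^nP_j=\sum_{j\ge1}\min\{j,n\}\,p_j .
$$
Then $m_n$ is nondecreasing, and since $P_j$ and $p_j$ are nonincreasing,
\begin{equation}\label{eq:tails}
1\le m_n\le n,\qquad P_n\le m_n/n,\qquad p_n\le2m_n/n^2 .
\end{equation}
The scheme associated with these weights is
\begin{equation}\label{eq:scheme}
y_k=x_k+\sum_{j=1}^kp_j(x_{k+1-j}-x_{k-j}),\qquad x_{k+1}=Ty_k,\qquad k\ge0 .
\end{equation}

\subsection{Generating functions}
Put $A(z)=\sum_{j\ge1}a_jz^j$, $B(z)=\sum_{j\ge1}b_jz^j$ and $p(z)=\sum_{j\ge1}p_jz^j$, regarded as formal power series. If $g=0$ and $\eta=1/L$, then \eqref{eq:scheme} is the time-invariant method with
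$$
B(z)=\frac z{(1-z)(1-p(z))},\qquad A(z)=\frac{B(z)}z-1 .
$$
For a general method \eqref{eq:problem}, let $x_k(\mu)$ be the output for $H=\R$, $L=1$, $x_0=1$ and $f(x)=\mu x^2/2$, where $0<\mu\le1$. The first line of \eqref{eq:problem} gives $\sum_ky_kz^k=(1-z)^{-1}(1+\mu A(z))^{-1}$. The second then gives
\begin{equation}\label{eq:E}
E_\mu(z):=1-(1-z)\sum_{k\ge0}x_k(\mu)z^k=\frac{\mu B(z)}{1+\mu A(z)} .
\end{equation}

\section{Main results}\label{sec:mr}
As no gradient method beats the order $k^{-2}$, we compare methods with sequences that decrease no faster than that.
\begin{definition}[Attainable rate]
A \emph{rate} is a positive nonincreasing sequence $r=(r_k)_{k\ge1}$ such that $k^2r_k$ is nondecreasing. We let $M(r)\in[0,\infty]$ be the infimum of all $M$ for which some time-invariant method satisfies
$$
f(x_k)-f(x^*)\le MLR^2r_k,\qquad k\ge1,
$$
for all $H$, $L$, $f$ and $x_0$ as in Assumption \ref{ass:F} with $g=0$. The rate is \emph{attainable} if $M(r)<\infty$.
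\end{definition}

All of our upper bounds come from the next estimate.
\begin{proposition}\label{prop:decay}
There is an absolute constant $\Lambda\ge1$ with the following property. Let Assumptions \ref{ass:F} and \ref{ass:p} hold, and let $0<\ell_n\le n$ be such that $\ell_n/n$ is nonincreasing. Suppose that
\begin{equation}\label{eq:cond}
p_1Jp_J\ge\Lambda\frac{m_n}n\quad\text{for }J=\lfloor\ell_n\rfloor,\quad\text{whenever }\ell_n\ge16 .
\end{equation}
Then the iterates of \eqref{eq:scheme} satisfy $F(x_n)\le F(x_0)$ and
\begin{equation}\label{eq:decay}
F(x_n)-F(x^*)\le C\,\frac{m_nR^2}{\eta\,\ell_n^2},\qquad n\ge1 .
\end{equation}
\end{proposition}
\begin{proof}
After a translation, $x^*=0$. Set $x_k=x_0$ for $k<0$ and
$$
e_k=2\eta\bigl(F(x_k)-F(0)\bigr),\qquad v_k=x_k-x_{k-1},\qquad w_k=\sum_{j\ge1}p_jv_{k-j}.
$$
Then $y_{k-1}=x_{k-1}+w_k=x_k+w_k-v_k$. Proposition \ref{prop:bt}, with $y=y_{k-1}$ and with $x=x_{k-1}$ and $x=0$ in turn, gives for $k\ge1$
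\begin{align}
e_k-e_{k-1}&\le\|w_k\|^2-\|v_k\|^2,\label{eq:energy}\\
e_k&\le\|y_{k-1}\|^2-\|x_k\|^2=2(w_k-v_k,x_k)+\|w_k-v_k\|^2.\label{eq:virial}
\end{align}
By Jensen's inequality $\sum_{k\le n}\|w_k\|^2\le\sum_{k\le n}\|v_k\|^2$. Summing \eqref{eq:energy}, we get $e_n\le e_0$. Hence $\|x_k\|\le R$ and $\|v_k\|,\|w_k\|\le2R$ for all $k$.

Along with \eqref{eq:decay} we prove, by induction on $n$, that
\begin{equation}\label{eq:V}
V(n):=\sum_{n/2<k\le n}\|v_k\|^2\le1024\,\frac{nR^2}{\ell_n^2}.
\end{equation}
If $\ell_n<16$, both claims follow from $V(n)\le4nR^2$ and $e_n\le\|y_{n-1}\|^2\le9R^2$. So let $\ell_n\ge16$, which implies $n\ge16$. Write
$$
m=m_n,\qquad N=\lfloor n/16\rfloor,\qquad W=\sum_{n/16<k\le n}\|v_k\|^2,\qquad U^2=W+\frac{R^2}n .
$$
We denote by $|\cdot|$ the norm of $\ell^2(\Z;H)$, and by $|\cdot|_I$ the $\ell^2$ norm over $I=\{k:n/8<k\le n\}$. By \eqref{eq:tails},
\begin{equation}\label{eq:tailN}
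P_{N+1}\le Cm/n,\qquad p_{N+1}\le Cm/n^2\le C/n .
\end{equation}

\emph{Step 1: the mean value of $e_k$.} Let $u_k=\sum_{j\ge1}P_jv_{k-j}$. Since $P_1=1$ and $P_{j+1}=P_j-p_j$, we have $w_k-v_k=u_k-u_{k+1}$. Lemma \ref{lem:abel} and \eqref{eq:tailN} give
$$
|u|_I\le m\sqrt W+2R\sqrt n\,P_{N+1}\le CmU,\qquad |w|_I\le\sqrt W+2R\sqrt n\,p_{N+1}\le CU .
$$
Choose a function $\psi:\R\to[0,1]$ with Lipschitz constant $16$ which equals $1$ on $[3/16,1/2]$ and vanishes outside $(1/8,1)$. Put $\psi_k=\psi(k/n)$. We multiply \eqref{eq:virial} by $\psi_k$ and sum by parts to obtain
\begin{equation}\label{eq:mean}
\begin{aligned}
\sum_k\psi_ke_k&\le2\sum_{k\in I}\bigl(u_k,\psi_kv_k+(\psi_k-\psi_{k-1})x_{k-1}\bigr)+|w-v|_I^2\\
&\le2|u|_I\Bigl(\sqrt W+\frac{16R}{\sqrt n}\Bigr)+CU^2\le CmU^2 .
\end{aligned}
\end{equation}

\emph{Step 2: the localized energy inequality.} For $k\in\Z$ let
$$
\varphi_k=\min\{1,\max\{0,4k/n-1\}\}.
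$$
Put $\xi_k=\varphi_kv_k$ for $k\le n$ and $\xi_k=0$ for $k>n$. Then $V(n)\le|\xi|^2\le W$. For $k\le n$ we have
$$
\varphi_kw_k=(p*\xi)_k+d_k,\qquad d_k=\sum_{j\ge1}p_j(\varphi_k-\varphi_{k-j})v_{k-j},
$$
where $(p*\xi)_k=\sum_{j\ge1}p_j\xi_{k-j}$. Note that $d_k=0$ for $k\le n/4$. The coefficient of $v_{k-j}$ in $d_k$ is at most $4jp_j/n$. As a function of $j$ it is the product of $p_j$ and a nondecreasing sequence with values in $[0,1]$, so its variation over $j>N$ is at most $2p_{N+1}$. By Lemma \ref{lem:abel} and \eqref{eq:tailN},
$$
|d|_I\le\frac{4m}n\sqrt W+4R\sqrt n\,p_{N+1}\le C\frac mnU .
$$
Since $|p*\xi|\le|\xi|\le U$ and $m\le n$, it follows that
$$
\sum_{k\le n}\varphi_k^2\|w_k\|^2\le\bigl(|p*\xi|+|d|_I\bigr)^2\le|p*\xi|^2+C\frac mnU^2 .
$$
Let $D=|\xi|^2-|p*\xi|^2\ge0$. We multiply \eqref{eq:energy} by $\varphi_k^2$ and sum over $1\le k\le n$. This gives
$$
e_n+D\le\sum_{k=0}^{n-1}(\varphi_{k+1}^2-\varphi_k^2)e_k+C\frac mnU^2 .
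$$
The difference $\varphi_{k+1}^2-\varphi_k^2$ is at most $8/n$. It vanishes unless $n/4-1<k<n/2$, and for those $k$ we have $\psi_k=1$. Thus \eqref{eq:mean} yields an absolute constant $C_1\ge1$ such that
\begin{equation}\label{eq:local}
e_n+D\le C_1\frac mnU^2 .
\end{equation}
We set $\Lambda=200\,C_1$.

\emph{Step 3: low frequencies.} Let $J=\lfloor\ell_n\rfloor$ and $\bar\xi_k=J^{-1}\sum_{j=0}^{J-1}\xi_{k-j}$. The sequence $\xi$ is a convex combination, with weights $\varphi_i-\varphi_{i-1}$, of the restrictions of $v$ to the intervals $[i,n]$, $1\le i\le n$. Any sum of consecutive terms of $v$ has norm at most $2R$. Therefore $\|\bar\xi_k\|\le2R/J$. Since $\bar\xi$ has at most $2n$ nonzero terms,
$$
|\bar\xi|^2\le\frac{8nR^2}{J^2}\le\frac{32nR^2}{\ell_n^2}.
$$
Lemma \ref{lem:poincare}, \eqref{eq:cond} and \eqref{eq:local} now give
\begin{equation}\label{eq:hole}
V(n)\le\frac{2D}{p_1Jp_J}+2|\bar\xi|^2\le\frac{U^2}{100}+64\frac{nR^2}{\ell_n^2}.
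\end{equation}

\emph{Step 4: induction.} With $n_i=\lfloor n/2^i\rfloor$ we have $W=V(n)+\sum_{i=1}^3V(n_i)$. For $1\le i\le3$ we have $n/16\le n_i<n$ and $\ell_{n_i}/n_i\ge\ell_n/n$, so $n_i/\ell_{n_i}^2\le16n/\ell_n^2$. The induction hypothesis and $\ell_n\le n$ give
$$
U^2\le V(n)+(48\cdot1024+1)\frac{nR^2}{\ell_n^2}.
$$
Inserting this in \eqref{eq:hole}, we get $0.99\,V(n)\le556\,nR^2/\ell_n^2$, which proves \eqref{eq:V}. Consequently $U^2\le CnR^2/\ell_n^2$, and \eqref{eq:decay} follows from \eqref{eq:local}.
\end{proof}

The opposite estimate is a sum rule which every time-invariant method obeys on scalar quadratics.
\begin{proposition}\label{prop:sum}
Let $r$ be a rate. If a time-invariant method satisfies $\mu x_k(\mu)^2\le r_k$ for all $k\ge1$ and $0<\mu\le1$, then $S(r)\le C$.
\end{proposition}
\begin{proof}
If $B=0$, then $r_k\ge1$ for all $k$ and $S(r)\le2$. Assume therefore that $B\ne0$. We pass to the right half-plane by $z=(1-\lambda)/(1+\lambda)$ and regard all functions of $z$ as functions of $\lambda$. Put
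\begin{equation}\label{eq:X}
X_\mu(\lambda)=\frac2{1+\lambda}\sum_{k\ge0}x_k(\mu)z^k,\qquad\text{so that}\qquad E_\mu=1-\lambda X_\mu .
\end{equation}
By Lemma \ref{lem:Phi} there is a positive real function $\Phi$ with $\Phi(1)=1$ such that, for every $\omega>0$,
\begin{equation}\label{eq:factor}
E_{\mu(\omega)}=E_1\Theta_\omega,\qquad\text{where}\quad\mu(\omega)=\frac{\omega^2}{1+\omega^2},\quad\Theta_\omega=\frac{\omega^2}{\omega^2+\Phi^2}.
\end{equation}
Let $G(s)=\Phi(s)/s$. This function is nonincreasing, and so $G\ge1$ on $(0,1]$.

Let $K\ge1$ and $l_0\ge4$ be absolute constants to be chosen below, with $l_0$ an integer. No constant $C$ or $c$ in Steps 2--4 depends on $K$.

\emph{Step 1: reduction to dyadic levels.} Let $n_l=\inf\{n\ge1:K\sqrt{r_n}\le2^{-l}\}$, which may be infinite. For each $k$,
$$
\frac1{K\sqrt{r_k}}\le2^{l_0}+\sum_{l\ge l_0,\ n_l\le k}2^l ,
\qquad\text{and hence}\qquad
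S(r)\le2K\Bigl(2^{l_0}+\sum_{l\ge l_0}\frac{2^l}{n_l}\Bigr).
$$
The levels with $n_l>2^{3l/2}$ contribute at most $\sum_l2^{-l/2}$ to the last sum. Let $\mathcal L$ be the set of the remaining $l\ge l_0$. We will find, for each $l\in\mathcal L$, a number $s_l\in(0,1/2)$ such that
\begin{equation}\label{eq:claim}
\Phi(s_l)=2^{-l},\qquad \frac{2^l}{n_l}\le C\Bigl(\frac1{G(2s_l)}-\frac1{G(s_l)}\Bigr).
\end{equation}
This suffices. Indeed, the monotonicity statements in Proposition \ref{prop:herglotz} give $\Phi(s)/\Phi(s')\le\max\{s/s',s'/s\}$, so the intervals $(s_l,2s_l)$ are disjoint. On $(0,1]$ the function $1/G$ is nondecreasing with values in $(0,1]$. Thus \eqref{eq:claim} implies $\sum_{l\in\mathcal L}2^l/n_l\le C$.

From now on we fix $l\in\mathcal L$ and write $\omega=2^{-l}$ and $n=n_l\le\omega^{-3/2}$. Since $r$ is a rate,
\begin{equation}\label{eq:xk}
|x_k(\mu)|\le\frac\omega{K\sqrt\mu}\max\Bigl\{1,\frac nk\Bigr\},\qquad k\ge1 .
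\end{equation}
By Lemma \ref{lem:X}, for $|\lambda|\le1$ and $\sigma=\Re\lambda>0$,
\begin{equation}\label{eq:Xprime}
|X_\mu'(\lambda)|\le2+\frac{24\,\omega}{K\sqrt\mu}\Bigl(\frac n\sigma+\frac1{\sigma^2}\Bigr).
\end{equation}
If $|\lambda|\le8\omega$ and either $\lambda>0$ or $\Re\lambda=1/n$, the same lemma gives
$$
|\lambda X_1(\lambda)|\le20\omega+16\omega^2n(3+\log n)\le20\omega+16\omega^{1/2}\bigl(3+\log\omega^{-3/2}\bigr).
$$
We choose $l_0$ so large that, for all such $\lambda$,
\begin{equation}\label{eq:E1}
|E_1(\lambda)-1|\le\tfrac14 .
\end{equation}

\emph{Step 2: the real axis.} Let $\mu=\mu(\omega)$, so that $\sqrt\mu\ge\omega/2$. Suppose that $\Phi>\omega$ on $(0,1]$. Then $E_\mu\le5/8$ on $(0,8\omega]$ by \eqref{eq:factor} and \eqref{eq:E1}. On the other hand, \eqref{eq:E} and \eqref{eq:xk} give
$$
\limsup_{\lambda\downarrow0}|1-E_\mu(\lambda)|\le\limsup_{k\to\infty}|x_k(\mu)|\le2/K .
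$$
This is a contradiction if $K\ge6$. As $\Phi(1)=1$, there is therefore $s=s_l\in(0,1)$ with $\Phi(s)=\omega$. Moreover $s\le\omega\le1/16$, because $G(s)\ge1$.

By \eqref{eq:factor} and \eqref{eq:E1} we have $E_\mu(s)\le5/8$ and $E_\mu(8s)\ge0$. Hence, using \eqref{eq:X} and \eqref{eq:Xprime},
$$
\frac1{4s}\le X_\mu(s)-X_\mu(8s)\le14s+\frac{336}K\Bigl(n+\frac1s\Bigr).
$$
Since $14s^2\le1/8$, we conclude that, for $K\ge5376$,
\begin{equation}\label{eq:ns}
ns\ge K/5376\ge1 .
\end{equation}

\emph{Step 3: a resonant point.} Put $\gamma=G(s)=\omega/s$, and let $C_2$ be the constant of Lemma \ref{lem:pr}. We claim that
\begin{equation}\label{eq:drop}
G(s)-G(2s)\ge\frac\gamma{2C_2ns}.
\end{equation}
Suppose not. Lemma \ref{lem:pr} with $\sigma=1/n$ then provides $\lambda_0=1/n+i\theta$, $s\le\theta\le2s$, at which $\rho(\lambda)=\Phi(\lambda)-\gamma\lambda$ satisfies
$$
n|\Re\rho|+|\rho'|+|\rho|/s\le\gamma/2 .
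$$
Write $\Phi(\lambda_0)=\chi+i\tau$ with $\chi$ and $\tau$ real. Then
$$
\frac\gamma{2n}\le\chi\le\frac{3\gamma}{2n},\qquad\frac\omega2\le\tau\le\frac{5\omega}2,\qquad|\Phi'(\lambda_0)|\ge\frac\gamma2 .
$$
Also $\chi\le3\tau$ and $s\le|\lambda_0|\le3s$, by \eqref{eq:ns}. For the rest of this step all functions are evaluated at $\lambda_0$. We have $\tau^2+\Phi^2=\chi(\chi+2i\tau)$ and $2\tau\le|\chi+2i\tau|\le4\tau$. Therefore
\begin{equation}\label{eq:Theta}
|\Theta_\tau|\le\frac\tau{2\chi}\le\frac52ns,\qquad
|\Theta_\tau'|=\frac{2\tau^2|\Phi|\,|\Phi'|}{|\tau^2+\Phi^2|^2}\ge\frac{\tau\gamma}{16\chi^2}\ge\frac{sn^2}{72}.
\end{equation}

Now let $\tilde\mu=\mu(\tau)$, so that $\sqrt{\tilde\mu}\ge\omega/4$. By \eqref{eq:X}, for every $\mu$,
$$
E_\mu'=-\frac{1-E_\mu}{\lambda_0}-\lambda_0X_\mu' .
$$
We use this identity twice, together with \eqref{eq:Xprime}. For $\mu=1$, \eqref{eq:E1} and $s^2\omega n^2\le\omega^3n^2\le1$ give
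$$
|E_1'|\le\frac1{4s}+3s(2+48\omega n^2)\le\frac Cs .
$$
For $\mu=\tilde\mu$ we have $|E_{\tilde\mu}|=|E_1\Theta_\tau|\le Cns$, and so
$$
|E_{\tilde\mu}'|\le Cn+3s\Bigl(2+\frac{192n^2}K\Bigr)\le Cn+\frac{Csn^2}K .
$$
Differentiating \eqref{eq:factor} gives $E_1\Theta_\tau'=E_{\tilde\mu}'-E_1'\Theta_\tau$. With \eqref{eq:E1} and \eqref{eq:Theta} this yields
$$
\frac{sn^2}{96}\le Cn+\frac{Csn^2}K .
$$
After division by $sn^2$, \eqref{eq:ns} gives $1/96\le C/K$. We fix $K\ge5376$ so large that this is false. Thus \eqref{eq:drop} holds.

\emph{Step 4: conclusion.} Since $G(2s)\le G(s)=\gamma$, it follows from \eqref{eq:drop} that
$$
\frac1{G(2s)}-\frac1{G(s)}\ge\frac{G(s)-G(2s)}{\gamma^2}\ge\frac1{2C_2ns\gamma}=\frac1{2C_2n\omega}.
$$
This is \eqref{eq:claim}.
\end{proof}

The two propositions combine to give the characterization announced in the introduction.
\begin{theorem}\label{thm:main}
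For every rate $r$,
$$
c\,S(r)^2\le M(r)\le C\,S(r)^2 .
$$
In particular, $r$ is attainable if and only if $S(r)<\infty$. In that case the weights
\begin{equation}\label{eq:weights}
p_j=\frac1{S(r)\,j^3\sqrt{r_j}}\quad(j\ge2),\qquad p_1=1-\sum_{j\ge2}p_j,
\end{equation}
satisfy Assumption \ref{ass:p}, and under Assumption \ref{ass:F} the scheme \eqref{eq:scheme} satisfies
\begin{equation}\label{eq:upper}
F(x_k)-F(x^*)\le C\,S(r)^2\,\frac{R^2}\eta\,r_k,\qquad k\ge1 .
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: the upper bound.} Let $S(r)<\infty$. Replacing $r$ by $S(r)^2r$ leaves the weights unchanged, so we may assume $S(r)=1$. The sequence $\delta_j=1/(j\sqrt{r_j})$ is nonincreasing, and $\sum_j\delta_j/j=1$. In particular $\delta_j\le1$. For $j\ge2$ we have $p_j=\delta_j/j^2$, so $\sum_{j\ge2}jp_j\le1$. Hence $p_1\ge1/2\ge p_2$, Assumption \ref{ass:p} holds, and $m_n\le2$.

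Take $\ell_n=n\delta_n/(4\Lambda)$. Then $\ell_n\le n$ and $\ell_n/n$ is nonincreasing. If $J=\lfloor\ell_n\rfloor\ge16$, then
$$
p_1Jp_J\ge\frac{\delta_J}{2J}\ge\frac{\delta_n}{2\ell_n}=\frac{2\Lambda}n\ge\Lambda\frac{m_n}n .
$$
Since $\ell_n^{-2}=16\Lambda^2r_n$, Proposition \ref{prop:decay} gives \eqref{eq:upper}. The case $g=0$, $\eta=1/L$ shows that $M(r)\le CS(r)^2$.

\emph{Step 2: the lower bound.} Let $M(r)<M<\infty$. For $f(x)=\mu x^2/2$ and $x_0=1$ we have $R=1$, so some time-invariant method satisfies $\mu x_k(\mu)^2\le2Mr_k$ for all $k$ and $\mu$. Proposition \ref{prop:sum}, applied to the rate $2Mr$, gives $S(r)\le C\sqrt{2M}$.
\end{proof}

\begin{corollary}[Logarithmic rates]\label{cor:log}
Let $q\ge0$. The rate $r_k=k^{-2}\log^q(k+e^q)$ is attainable if and only if $q>2$. For $q\le2$ no time-invariant method attains it even on scalar quadratics.
\end{corollary}
\begin{proof}
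The sequence is a rate, and $S(r)=\sum_kk^{-1}\log^{-q/2}(k+e^q)$. Apply Theorem \ref{thm:main} and Proposition \ref{prop:sum}.
\end{proof}
For $q>2$ the weights \eqref{eq:weights} are of order $j^{-2}\log^{-q/2}j$. Their mean is finite, and this is how condition \eqref{eq:S} enters the upper bound.

By \cite{AS}, a method that accelerates for all time cannot have finite memory. Up to a given time, however, little memory is needed. The construction below superposes momenta with several damping factors, as is done in \cite{LSZG}.
\begin{corollary}[Logarithmic memory]\label{cor:finite}
Let $n\ge2$. There is a scheme \eqref{eq:scheme} which stores $O(\log n)$ vectors, updates them with constant coefficients, and under Assumption \ref{ass:F} satisfies
$$
F(x_k)-F(x^*)\le C\,\frac{R^2\log^2n}{\eta\min\{k,n\}^2},\qquad k\ge1 .
$$
For $g=0$ and $\eta=1/L$, no time-invariant method satisfies this bound with $C$ replaced by a sufficiently small absolute constant.
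\end{corollary}
\begin{proof}
Let $d=\lceil\log_2n\rceil$ and
$$
p_j=\pi_0\mathbf 1_{\{j=1\}}+\frac1{2d}\sum_{i=1}^d4^{-i}(1-2^{-i})^{j-1},
$$
where $\pi_0$ is chosen to make the total mass one. Then $\pi_0\ge1/2$ and $m_k\le2$ for all $k$. The convolution with each geometric sequence is computed by a one-term recursion.

For $16\le J\le n$, the term with $i=\lceil\log_2J\rceil$ gives $p_J\ge1/(32dJ^2)$, because $(1-2^{-i})^{2^i}\ge1/4$. Thus \eqref{eq:cond} holds for $\ell_k=\min\{k,n\}/(128\Lambda d)$, and Proposition \ref{prop:decay} gives the bound. The last claim follows from Theorem \ref{thm:main}, since the rate $r_k=\min\{k,n\}^{-2}$ has $S(r)\ge\log n$.
\end{proof}

For quadratics on the line $R$ equals $\|x_0-x^*\|$. For general functions the two normalizations lead to different answers. Given a time-invariant method, let $\mathcal E_k$ be the supremum of $f(x_k)-f(0)$, for $L=1$ and $x_0=1$, over all convex $f:\R\to\R$ with $1$-Lipschitz derivative and unique minimizer $0$. Gradient descent has $\mathcal E_k=O(1/k)$.
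\begin{theorem}\label{thm:dist}
Every time-invariant method satisfies $\limsup_{k\to\infty}k\mathcal E_k\ge1/100$.
\end{theorem}
\begin{proof}
Let $\limsup_kk\mathcal E_k<\beta<\infty$. We show that $\beta\ge1/100$. Each $\mathcal E_k$ is finite, by induction from $|f'(y)|\le|y|$. Hence $(\mathcal E_k)$ is bounded, and so is $(x_k(\mu))_k$ for each $\mu$. By Lemma \ref{lem:Phi}, or trivially if $B=0$, the function $\hat b(t)=B(e^{-t})$ is defined and continuous for $t>0$.

For $0<\ep\le h\le1$ consider the function with
\begin{equation}\label{eq:huber}
f(0)=0,\qquad f'(x)=\max\{-\ep,\min\{x,h\}\}.
\end{equation}
It satisfies $f(x)\ge\ep|x|-\ep^2/2$, and therefore $|x_k|\le\mathcal E_k/\ep+\ep/2$. Let $\hat x(t)=\sum_kx_ke^{-kt}$ and $\hat g(t)=\sum_kf'(y_k)e^{-kt}$. Both series converge for $t>0$. For small $t$, independently of $\ep$ and $h$,
$$
|\hat x'(t)|\le\sum_kk|x_k|e^{-kt}\le\frac\beta{\ep t}+\frac\ep{2t^2}.
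$$
We will take $\ep=\kappa s$ with $\kappa$ fixed and $s\downarrow0$. Integration over $[s,4s]$ then gives
\begin{equation}\label{eq:d1}
s\,|\hat x(s)-\hat x(4s)|\le\frac{\beta\log4}\kappa+o(1).
\end{equation}
On the other hand, $\hat x(t)=(1-e^{-t})^{-1}-\hat b(t)\hat g(t)$ by \eqref{eq:problem}, so that
\begin{equation}\label{eq:d2}
s\bigl(\hat x(s)-\hat x(4s)\bigr)=\frac34+o(1)-s\bigl(\hat b(s)\hat g(s)-\hat b(4s)\hat g(4s)\bigr).
\end{equation}
Put $\Gamma_0=\limsup_{t\downarrow0}t|\hat b(t)|$.

\emph{Case 1: $\Gamma_0<8$.} Take $\kappa=1/32$ and $h=\ep$. Then $|\hat g(t)|\le\ep/(1-e^{-t})$, so
$$
s|\hat b(s)\hat g(s)|\le\tfrac14+o(1),\qquad s|\hat b(4s)\hat g(4s)|\le\tfrac1{64}+o(1).
$$
By \eqref{eq:d1} and \eqref{eq:d2}, $32\beta\log4\ge31/64$. Hence $\beta\ge1/100$.

\emph{Case 2: $\Gamma_0\ge8$.} There is a sequence of points $s\downarrow0$ along which
$$
s|\hat b(s)|\ge4,\qquad|\hat b(4s)|\le\tfrac12|\hat b(s)| .
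$$
If $\Gamma_0$ is finite, take points at which $s|\hat b(s)|\to\Gamma_0$. Otherwise take maximizers of $t|\hat b(t)|$ on $[t_0,1]$ and let $t_0\downarrow0$.

Choose $\kappa=1/5$ and $h=1$. The function $q(t)=\sum_k(f'(y_k)+\ep)e^{-kt}$ has nonnegative coefficients, and $f'(y_0)=1$. It is therefore nonincreasing and at least $1$. For small $s$ and $t\ge s$ we have $0\le q(t)-\hat g(t)\le1/4$. Hence $\hat g(s)\ge\frac34q(s)$ and $0\le\hat g(4s)\le q(s)$, which gives
$$
s\,\bigl|\hat b(s)\hat g(s)-\hat b(4s)\hat g(4s)\bigr|\ge\tfrac14s|\hat b(s)|\,q(s)\ge1 .
$$
By \eqref{eq:d1} and \eqref{eq:d2}, $5\beta\log4\ge1/4$. Again $\beta\ge1/100$.
\end{proof}

\begin{remark}
Theorem \ref{thm:dist} shows that, in terms of the initial distance, the barrier of \cite{AS} persists for all methods \eqref{eq:problem}. By Theorem \ref{thm:main}, quadratics cannot detect this once the memory is infinite. The functions in Case 2 are nearly flat on one side of the minimizer, so an accelerated method overshoots by a long distance.

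If a bound $\|x_0-x^*\|\le R_0$ is known, the overshoot can be prevented by a projection. Let $g$ be the indicator function of the closed ball of radius $R_0$ about $x_0$. Then $R\le2R_0$, and \eqref{eq:upper} applies to the projected scheme, whose coefficients are still constant in time.
\end{remark}

\subsection{Fractional gradient flows}\label{ss:frac}
Let $1<\alpha<2$. The Caputo equation $\partial_t^\alpha x=-\nabla f(x)$ with $x(0)=x_0$ and $\dot x(0)=0$ is understood in its integral form
\begin{equation}\label{eq:caputo}
x(t)=x_0-\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}\nabla f(x(s))\,\dd s .
\end{equation}
The estimate \eqref{eq:decay} involves the step size but not $L$, which allows a passage to continuous time. We use the Gr\"unwald--Letnikov discretization, see \cite{Lubich}.
\begin{theorem}\label{thm:caputo}
Let $f:H\to\R$ be convex and differentiable, with $\nabla f$ Lipschitz on bounded sets. Suppose that $f$ has a minimizer $x^*$ and that $R=\sup\{\|x-x^*\|:f(x)\le f(x_0)\}$ is finite. Then \eqref{eq:caputo} has a unique continuous solution on $[0,\infty)$. It satisfies $f(x(t))\le f(x_0)$ and
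$$
f(x(t))-f(x^*)\le C_\alpha\frac{R^2}{t^\alpha},\qquad t>0 .
$$
\end{theorem}
\begin{proof}
\emph{Step 1: the discrete estimate.} Define the weights by $1-p(z)=(1-z)^{\alpha-1}$. Then $p_1=\alpha-1$ and $p_{j+1}/p_j=(j+1-\alpha)/(j+1)$, so Assumption \ref{ass:p} holds. Moreover $p_j$ is comparable to $j^{-\alpha}$, and hence $m_n\le C_\alpha n^{2-\alpha}$. For $J\le\kappa n$ we have $p_1Jp_J\ge c_\alpha(\kappa n)^{1-\alpha}$. Thus \eqref{eq:cond} holds for $\ell_n=\kappa n$ if $\kappa\in(0,1]$ is small enough, depending on $\alpha$.

Fix $t>0$, and let $h=t/n$. We apply Proposition \ref{prop:decay} with smooth part zero, with $f$ in the role of $g$, and with $\eta=h^\alpha$. The iterates satisfy $f(x_k)\le f(x_0)$, so they lie in the closed ball $\mathcal B$ of radius $R$ about $x^*$, and
\begin{equation}\label{eq:disc}
f(x_n)-f(x^*)\le C_\alpha\frac{R^2}{h^\alpha n^\alpha}=C_\alpha\frac{R^2}{t^\alpha}.
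\end{equation}
Here $x_k=y_{k-1}-h^\alpha\nabla f(x_k)$. Taking generating functions, we find
$$
x_k=x_0-h^\alpha\sum_{j=1}^k\beta_{k-j}\nabla f(x_j),\qquad\text{where}\quad\sum_{j\ge0}\beta_jz^j=(1-z)^{-\alpha}.
$$

\emph{Step 2: passage to the limit.} Let $\Pi$ be the projection onto $\mathcal B$. The map $\mathcal N=\nabla f\circ\Pi$ is bounded and Lipschitz. By Picard iteration, equation \eqref{eq:caputo} with $\mathcal N$ in place of $\nabla f$ has a global continuous solution $x$.

Since $\beta_j\sim j^{\alpha-1}/\Gamma(\alpha)$ and $\alpha>1$, the difference $h^{\alpha-1}\beta_j-(jh)^{\alpha-1}/\Gamma(\alpha)$ tends to zero as $n\to\infty$, uniformly in $0\le j\le n$. Approximating the integral by Riemann sums, we obtain, uniformly in $k\le n$,
$$
x(kh)=x_0-h^\alpha\sum_{j=1}^k\beta_{k-j}\mathcal N(x(jh))+o(1).
$$
As $\nabla f(x_j)=\mathcal N(x_j)$, the errors $\epsilon_k=\|x_k-x(kh)\|$ satisfy
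$$
\epsilon_k\le o(1)+C'h\sum_{j=1}^k\epsilon_j,
$$
with $C'$ independent of $n$. For small $h$ the term $j=k$ can be absorbed, and the discrete Gronwall inequality gives $x_n\to x(t)$.

Thus $f(x(t))\le f(x_0)$, and \eqref{eq:disc} passes to the limit. Since $t$ was arbitrary, $x$ stays in $\mathcal B$ and solves \eqref{eq:caputo}. Uniqueness follows from Gronwall's inequality, as any two continuous solutions are bounded on compact intervals.
\end{proof}

\begin{remark}[Sharpness]\label{rem:caputo}
The exponent is optimal. For $f(x)=\mu x^2/2$ and $x_0=1$ the solution depends only on $\mu t^\alpha$, and taking $\mu$ to be a small multiple of $t^{-\alpha}$ gives an error of order $t^{-\alpha}$.

The boundedness of the sublevel set cannot be dropped. Let $f_T$ be the function \eqref{eq:huber} with $h=1$ and $\ep=1/(8T)$, and let $x_0=1$. Since $f_T'\le1$, we have $x(t)\ge1/2$, and hence $f_T'(x(t))\ge1/2$, for $t\le1/2$. Since $f_T'\ge-\ep$, for large $T$
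$$
x(T)\le1-\frac{(T-1/2)^{\alpha-1}}{4\Gamma(\alpha)}+\frac{T^{\alpha-1}}{8\Gamma(\alpha+1)}\le-c_\alpha T^{\alpha-1}.
$$
Therefore $f_T(x(T))\ge c_\alpha T^{\alpha-2}$. Now define $f(x)=\sum_{i\ge1}i^{-2}f_{2^i}(ix^{(i)})$ for $x=(x^{(i)})\in\ell^2$, and start from $x_0=(1/i)_{i\ge1}$. This function is convex, has a $1$-Lipschitz gradient and has the unique minimizer $0$. The coordinates decouple, and for large $i$ and $t=2^i$ we get $f(x(t))\ge c_\alpha t^{\alpha-2}/\log^2t$. On this function the fractional flow is slower than the ordinary gradient flow.
\end{remark}

\section{Appendix}
The first two lemmas were used in Proposition \ref{prop:decay}, whose notation we keep.
\begin{lemma}\label{lem:abel}
For each $k\in I$ let $(c_{j,k})_{j\ge1}$ be a real sequence tending to zero. Suppose that $|c_{j,k}|\le\bar c_j$ for $j\le N$ and that $\sum_{j>N}|c_{j,k}-c_{j+1,k}|\le\bar c$. Then
$$
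\Bigl(\sum_{k\in I}\Bigl\|\sum_{j\ge1}c_{j,k}v_{k-j}\Bigr\|^2\Bigr)^{1/2}\le\sqrt W\sum_{j=1}^N\bar c_j+2R\sqrt n\,\bar c .
$$
\end{lemma}
\begin{proof}
If $k\in I$ and $j\le N$, then $n/16<k-j\le n$. Minkowski's inequality therefore bounds the contribution of $j\le N$ by the first term. For the rest, summation by parts gives
$$
\sum_{j>N}c_{j,k}v_{k-j}=\sum_{j>N}(c_{j,k}-c_{j+1,k})(x_{k-N-1}-x_{k-j-1}).
$$
This has norm at most $2R\bar c$, and $I$ has at most $n$ elements.
\end{proof}

\begin{lemma}\label{lem:poincare}
Let Assumption \ref{ass:p} hold and let $p_J>0$. For $\xi\in\ell^2(\Z;H)$ put $\bar\xi_k=J^{-1}\sum_{j=0}^{J-1}\xi_{k-j}$. Then
$$
|\xi|^2\le\frac{2\bigl(|\xi|^2-|p*\xi|^2\bigr)}{p_1Jp_J}+2|\bar\xi|^2 .
$$
\end{lemma}
\begin{proof}
Let $Z$ be the right shift, which is an isometry. Since $\sum_jp_j=1$,
$$
|\xi|^2-|p*\xi|^2=\frac12\sum_{i,j\ge1}p_ip_j|Z^i\xi-Z^j\xi|^2\ge p_1p_J\sum_{j=0}^{J-1}|\xi-Z^j\xi|^2\ge p_1Jp_J|\xi-\bar\xi|^2 .
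$$
In the first inequality we kept only the terms in which one index is $1$ and the other is at most $J$. The second is Jensen's inequality. It remains to use $|\xi|^2\le2|\xi-\bar\xi|^2+2|\bar\xi|^2$.
\end{proof}

The next lemma extracts a positive real function from any stable time-invariant method. No regularity of the kernels is assumed.
\begin{lemma}\label{lem:Phi}
Suppose that $B\ne0$ and that $(x_k(\mu))_k$ is bounded for each $\mu\in(0,1]$. Then $B$ converges in the open unit disc. Furthermore, there is a holomorphic function $\Phi$ on the disc, real on $(-1,1)$, with $\Re\Phi>0$ and $\Phi|_{z=0}=1$, such that \eqref{eq:factor} holds for all $\omega>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:E}, each $E_\mu$ is holomorphic in the disc and not identically zero. The function $\Psi=E_1/E_{1/2}-1$ is meromorphic there. Its expansion at the origin is the series $1/(1+A)$, so $\Psi(0)=1$. For $\mu=\mu(\omega)$, \eqref{eq:E} gives
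\begin{equation}\label{eq:Psi}
(\omega^2+\Psi)E_\mu=\omega^2E_1
\end{equation}
as power series, and hence throughout the disc.

Suppose that $\Psi$ takes a value in $(-\infty,0]\cup\{\infty\}$. Then it is a nonconstant map into the Riemann sphere, hence open, and it takes every value in some interval of negative numbers. By \eqref{eq:Psi}, $E_1$ vanishes wherever $\Psi$ is finite and negative. So $E_1$ has uncountably many zeros, which is impossible.

Therefore $\Psi$ is holomorphic and omits $(-\infty,0]$. It is real, and thus positive, on $(-1,1)$. Its principal square root $\Phi$ has the stated properties. Finally, $B=E_1/\Psi$ is holomorphic in the disc.
\end{proof}

\begin{lemma}\label{lem:X}
Let $n\ge1$, $x_0=1$ and $|x_k|\le\epsilon\max\{1,n/k\}$ for $k\ge1$. Put $X(\lambda)=2(1+\lambda)^{-1}\sum_{k\ge0}x_kz^k$ with $z=(1-\lambda)/(1+\lambda)$. If $|\lambda|\le1$ and $\sigma=\Re\lambda>0$, then
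$$
|X(\lambda)|\le2+2\epsilon\Bigl(n(1+\log n)+\frac2\sigma\Bigr),\qquad
|X'(\lambda)|\le2+24\epsilon\Bigl(\frac n\sigma+\frac1{\sigma^2}\Bigr).
$$
\end{lemma}
\begin{proof}
We have $1\le|1+\lambda|\le2$ and $|z|^2=1-4\sigma/|1+\lambda|^2\le1-\sigma$, so $|z|\le1-\sigma/2$. Hence $\sum_{k\ge0}|z|^k\le2/\sigma$ and $\sum_{k\ge1}k|z|^{k-1}\le4/\sigma^2$. The first bound follows by splitting the sum at $k=n$. The derivative of $2z^k/(1+\lambda)$ with respect to $\lambda$ has modulus at most $2$ for $k=0$, and at most $6k|z|^{k-1}$ for $k\ge1$. Since $k|x_k|\le\epsilon(n+k)$, the second bound follows.
\end{proof}

The last lemma says that a positive real function which is nearly linear between $s$ and $2s$ is nearly linear at some point close to the imaginary axis. The bound is linear in $s/\sigma$. This is what makes the power of the logarithm in Corollary \ref{cor:log} sharp.
\begin{lemma}\label{lem:pr}
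There is an absolute constant $C_2$ with the following property. Let $\Phi$ be positive real, $G(t)=\Phi(t)/t$, $0<\sigma\le s$ and $\rho(\lambda)=\Phi(\lambda)-G(s)\lambda$. Then there is $\theta\in[s,2s]$ such that, at $\lambda=\sigma+i\theta$,
$$
\frac{|\Re\rho|}\sigma+|\rho'|+\frac{|\rho|}s\le C_2\,\frac s\sigma\bigl(G(s)-G(2s)\bigr).
$$
\end{lemma}
\begin{proof}
Replacing $\Phi$ by $\Phi(s\,\cdot)/s$, we may assume $s=1$. By Proposition \ref{prop:herglotz},
$$
G(1)-G(2)=\int\frac{3\,\dd\nu(t)}{(1+t^2)(4+t^2)}\ge\frac34\int\frac{\dd\nu(t)}{(1+t^2)^2},
$$
and $\rho=\int k_t\,\dd\nu(t)$, where
$$
k_t(\lambda)=\frac12\Bigl(\frac1{\lambda-it}+\frac1{\lambda+it}\Bigr)-\frac\lambda{1+t^2}=\frac{\lambda(1-\lambda^2)}{(\lambda^2+t^2)(1+t^2)}.
$$
We claim that, along $\lambda=\sigma+i\theta$,
\begin{equation}\label{eq:kt}
\int_1^2\Bigl(\frac{|\Re k_t|}\sigma+|k_t'|+|k_t|\Bigr)\,\dd\theta\le\frac C{\sigma(1+t^2)^2},\qquad t\ge0 .
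\end{equation}
For $t\ge4$, the second expression shows that $k_t$ is holomorphic and bounded by $C(1+t^2)^{-2}$ on $|\lambda|\le3$. Cauchy's estimate gives a bound of the same form for $k_t'$ on $|\lambda|\le\sqrt5$, and \eqref{eq:kt} follows. For $t<4$ we use the first expression, together with
$$
\int_\R\Re\frac1{\lambda\pm it}\,\dd\theta=\pi,\qquad\int_\R\frac{\dd\theta}{|\lambda\pm it|^2}=\frac\pi\sigma,\qquad\frac1{|\lambda\pm it|}\le\frac1\sigma .
$$
The first integrand is positive, so these give \eqref{eq:kt} in this case too.

Integrating \eqref{eq:kt} with respect to $\nu$, we see that the mean over $\theta\in[1,2]$ of the left side of the assertion is at most $C(G(1)-G(2))/\sigma$. At some $\theta$ the value does not exceed the mean.
\end{proof}

\end{document}
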